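\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\claim}[1]{\medskip\noindent\underline{Claim #1}:\ }
\newcommand{\pf}{\medskip\noindent\underline{Proof}:\ }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\begin{titlepage}
\begin{center}
{\large\bf Linear and Non-linear Levels of Many Anyons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2cm}
\begin{abstract}
The spectrum of $N$ anyons in an oscillator potential contains two known families of levels that are linear in the statistical parameter $\alpha$. The other levels, the ``missing'' ones, are believed to be non-linear, on the evidence of numerical and perturbative work on low lying states. We prove this for every $N$ and every level. In fact the second derivative of each missing level is a transcendental number at both the bosonic and the fermionic end. No such level can therefore satisfy a polynomial equation in $E$ and $\alpha$ with algebraic coefficients.

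The proof rests on a closed formula for second order degenerate perturbation theory at arbitrary excitation energy. The second order matrix is a rational matrix plus $\ln(4/3)$ times a non-negative rational matrix. The kernel of the latter is spanned by the states that continue into the known solutions. It follows that the lines of intermediate slope given by periodic orbit theory are never exact levels, and that at high energy the linear levels make up the fraction $2/N!$ of the spectrum.
\end{abstract}
\end{titlepage}

\tableofcontents
\newpage

\section{Introduction}

Identical particles in the plane admit a continuum of exchange statistics, as was discovered by Leinaas and Myrheim \cite{lm}. The standard testing ground for these particles, Wilczek's anyons \cite{wilczek}, is the problem of $N$ of them in an oscillator potential. For $N=2$ it is solved completely, and all energies are linear in the statistical parameter $\alpha$. For $N=3$, Wu \cite{wu} found exact solutions and noticed that they leave part of the spectrum unaccounted for. His solutions were later enlarged to two infinite families for any $N$ \cite{exact}, whose energies are linear in $\alpha$ with slopes $\pm N(N-1)/2$. The remaining states are traditionally called missing.

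What is known about the missing states comes from three sources. The first is numerical work on three and four anyons \cite{numerics}, which shows curved levels and has led to a detailed, partly empirical, systematics for $N=3$ \cite{mmor}. The second is perturbation theory, carried to second order for individual low lying states \cite{khare,chou,ac}. The number $\ln(4/3)$ recurs in these calculations. The third is semiclassics \cite{irr,date}. Date, Murthy and Vathsan \cite{dmv} review how periodic orbit theory produces the straight lines
\begin{equation}\label{pot}
E=\text{integer}+\alpha\sum_{i<j}\epsilon_{ij},\qquad \epsilon_{ij}=\pm1,
\end{equation}
where $\epsilon_{ij}$ is the sense in which the pair $ij$ revolves. The extreme slopes reproduce the exact solutions, and those authors regard the intermediate slopes as a signal of levels that are potentially non-linear. They also show by a scaling argument that a wave function of polynomial type must have a linear energy.

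It has become customary to identify ``exactly known'' with ``linear'', and ``missing'' with ``non-linear''. The distinction remains in use, for instance in the interpretation of linear states as protected operators \cite{dtt} and in current work on the anyon gas \cite{komargodski}. The evidence for it, however, concerns low lying states. It does not exclude that, for larger $N$ or higher in the spectrum, some missing level coincides exactly with one of the lines (\ref{pot}). We know of no published proof that rules this out, even for three anyons.

In this article we give such a proof for all $N$, and obtain a stronger conclusion: {\it every level either belongs to one of the two known families, or has a transcendental second derivative at $\alpha=0$ and at $\alpha=1$.}

The mechanism is as follows. In the quantum theory the signs $\epsilon_{ij}$ become operators, and those of two pairs with a common particle do not commute. We compute the second order energy matrix on an arbitrary oscillator shell and find
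\[
\text{(rational matrix)}+\frac14\ln\frac43\ \sum\,(\epsilon_{ij}-\epsilon_{ik})^2 .
\]
The sum of squares vanishes only on combinations of states in which all pairs revolve in the same sense, and these are the known solutions. On the remaining states the logarithm survives. Since it is transcendental, the rational part cannot cancel it, however large the degeneracy may be.

Section 2 defines the Hamiltonian and its levels. In section 3 we recall the exact solutions in a convenient form and state the theorem. The second order formula is derived in section 4, and the theorem and its consequences are proved in section 5. Section 6 contains a summary. The statistical interaction is singular, so the use of perturbation theory needs justification. This is supplied in appendices A and B.

\section{Basic Formalism}

We use units $\hbar=m=\omega=1$ and complex positions $z=(z_1,\dots,z_N)$, with $N\ge2$. The letters $e,f$ denote pairs of particles, of which there are $M=N(N-1)/2$. For $e=\{i<j\}$ put
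\[
z_e=\frac{z_i-z_j}{\sqrt2},\qquad \bar\partial_e=\frac{\bar\partial_i-\bar\partial_j}{\sqrt2},\qquad X=X(z)=\prod_e z_e .
\]
The configuration space is $Q=\{z\in\C^N: X\neq0\}$. On single-valued wave functions the energy is
\begin{equation}\label{form}
q_\alpha[\psi]=\frac12\int\Big(|\nabla_\alpha\psi|^2+|z|^2|\psi|^2\Big),\qquad
\nabla_\alpha=\nabla+i\alpha A,\qquad A=\sum_e\nabla\arg z_e .
\end{equation}
For $0<\alpha<1$, the Hamiltonian $H_\alpha$ is the self-adjoint operator in $L^2(\C^N)$ obtained by closing this form from $C_c^\infty(Q)$. This is the Friedrichs extension, whose wave functions vanish at coincident points. Up to a reflection of the plane it is the Hamiltonian of \cite{dmv}. By $H_0=-2\sum_i\partial_i\bar\partial_i+\frac12|z|^2$ we mean the ordinary oscillator.

$H_\alpha$ commutes with permutations. Identical anyons are described by its restriction to symmetric functions, with bosons at $\alpha=0$ and fermions at $\alpha=1$. We impose no symmetry, so that our results cover this case together with that of distinguishable particles. The antiunitary involution $\mathcal C\psi=(\bar X/|X|)\,\bar\psi$ exchanges symmetric and antisymmetric functions, and (\ref{form}) gives
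\begin{equation}\label{mirror}
\mathcal C H_\alpha\,\mathcal C=H_{1-\alpha}.
\end{equation}

The following facts are proved in appendix A.

\claim{1} {\it For $0<\alpha<1$ the form domain of $H_\alpha$ is
\[
\cD=\{\psi\in H^1(\C^N):\ |z|\psi\in L^2,\ \ \psi/z_e\in L^2\ \text{ for all } e\}.
\]
The spectrum is discrete. There are real analytic functions $E_1(\alpha),E_2(\alpha),\dots$ on $(0,1)$ which, for each $\alpha$, list the eigenvalues with multiplicity. Each of them has finite limits at $0$ and $1$.}

\medskip
We call these functions the {\it levels}. They are followed analytically through crossings, so they are not in increasing order. Two levels that are not identical agree only at isolated points. The construction can be made separately in the symmetric subspace and its complement, so the levels of identical anyons are among those just defined.

We shall often write $\psi=|X|^\alpha\phi$, a substitution familiar from anyon perturbation theory \cite{gauge}. The corresponding multivalued wave function is $X^\alpha\phi$. Applying $H_0$ to it, we find the following identity between differential operators on $Q$:
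\begin{equation}\label{K}
H_\alpha\,|X|^\alpha=|X|^\alpha K_\alpha,\qquad K_\alpha=H_0+\alpha(M-2T),
\end{equation}
where
\begin{equation}\label{T}
T=\sum_eT_e,\qquad T_e=\frac1{z_e}\Big(\bar\partial_e+\frac{z_e}2\Big).
\end{equation}
The operator $K_\alpha$ is not symmetric, but it is linear in $\alpha$ and has only two-body terms.

\section{Quantum Spectrum of Many Anyons}

\subsection{Exact solutions}

The solutions described in this subsection are those of \cite{wu,exact}. We need to characterize them by the signs of the pair angular momenta.

Consider polynomials in independent variables $x=(x_1,\dots,x_N)$ and $y=(y_1,\dots,y_N)$, and let $\cP_n$ be the space of those homogeneous of total degree $n$. Given $e=\{i<j\}$, replace $x_i,x_j$ by $x_e=(x_i-x_j)/\sqrt2$ and $(x_i+x_j)/\sqrt2$, and do the same for $y$. All the resulting variables other than $x_e,y_e$ will be called {\it spectators} of $e$. A monomial $x_e^py_e^q$ times spectators has pair angular momentum $J_e=p-q$.

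Let $\Pi_e^+$ be the projection that keeps the monomials with $J_e\ge0$, and define
\[
\Pi_e^-=1-\Pi_e^+,\qquad \epsilon_e=\Pi_e^+-\Pi_e^-,\qquad
\cA^\pm=\bigcap_e\Ran\Pi_e^\pm,\qquad \cA_n^\pm=\cA^\pm\cap\cP_n .
\]

\claim{2} {\it Let $\theta_k=\sum_ix_i^ky_i$. Then
\[
\cA^+=\C[x_1,\dots,x_N,\theta_0,\dots,\theta_{N-1}],\qquad
\cA^-=\{X(y)\,g(y,x):\ g\in\cA^+\},
\]
and the $2N$ generators of $\cA^+$ are algebraically independent. In particular $\dim\cA^-_n=\dim\cA^+_{n-M}$, which is zero for $n<M$.}

\pf The argument for $\cA^+$ is the determinant argument used by Saito for logarithmic vector fields \cite{saito}. Fix $e=\{i<j\}$. The range of $\Pi_e^+$ is the algebra generated by $x_1,\dots,x_N$ and the $N$ quantities
\[
\eta=\big(x_ey_e,\ \ y_i+y_j,\ \ y_l\ (l\ne i,j)\big).
\]
The identity
\[
x_i^ky_i+x_j^ky_j=\tfrac12(x_i^k+x_j^k)(y_i+y_j)+\frac{x_i^k-x_j^k}{x_i-x_j}\,x_ey_e
\]
shows that $\theta=F_e(x)\,\eta$, where $F_e$ is an $N\times N$ matrix of polynomials. Hence $\theta_k\in\cA^+$.

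The linear map $y\mapsto\theta$ has a Vandermonde determinant, which is a non-zero multiple of $X(x)$. So the generators are independent. Moreover every polynomial $g$ is, in a unique way, a polynomial in $\theta$ whose coefficients are rational functions of $x$ with powers of $X(x)$ as denominators. The map $y\mapsto\eta$ has determinant proportional to $x_e$, so $\det F_e$ is proportional to $X(x)/x_e$. If $g\in\Ran\Pi^+_e$, substituting $\eta=F_e^{-1}\theta$ shows that the coefficients have no pole on $x_e=0$. If this holds for all $e$, they are polynomials.

For $\cA^-$, note that the largest value of $J_e$ occurring in a polynomial is additive under multiplication. For $X(y)$ this value is $-1$. An element of $\cA^-$ is divisible by every $y_e$, hence by $X(y)$. A product $X(y)h$ lies in $\cA^-$ exactly when $h$ contains only monomials with $J_e\le0$, for every $e$. This says that $h(y,x)\in\cA^+$. \epf

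Now take $(x,y)=(z,\bar z)$. From (\ref{K}),
\[
e^{|z|^2/2}K_\alpha\,e^{-|z|^2/2}=N+M\alpha+\mathcal N-2B_\alpha,\qquad
B_\alpha=\sum_i\partial_i\bar\partial_i+\alpha\sum_e\frac{\bar\partial_e}{z_e},
\]
where $\mathcal N=\sum_i(z_i\partial_i+\bar z_i\bar\partial_i)$ measures the degree. Both terms of $B_\alpha$ preserve $\cA^+$. The first commutes with every $J_e$. The second is a derivation that kills each $z_i$ and sends $\theta_k$ to $\alpha\sum_{i<j}(z_i^k-z_j^k)/(z_i-z_j)$, a polynomial in $z$.

Since $B_\alpha$ lowers the degree by two, $e^{-B_\alpha}$ is an invertible map of $\cA^+$, and $e^{-B_\alpha}\mathcal Ne^{B_\alpha}=\mathcal N-2B_\alpha$. For $g\in\cA^+_n$ we obtain the solution
\begin{equation}\label{typeI}
\psi=|X|^\alpha\,e^{-|z|^2/2}\,e^{-B_\alpha}g,\qquad E=N+n+M\alpha .
\end{equation}
It lies in $\cD$ and solves the equation on $Q$, so it is an eigenfunction of $H_\alpha$. These are the solutions of type I. Applying $\mathcal C$ to the type I solutions at parameter $1-\alpha$ gives those of type II, with
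\begin{equation}\label{typeII}
E=N+n+M(1-\alpha).
\end{equation}
Thus each of the lines (\ref{typeI}) and (\ref{typeII}) is an eigenvalue of multiplicity at least $\dim\cA_n^+$ for every $\alpha$. The levels different from a given line meet it at only countably many $\alpha$ in all. So each line occurs at least $\dim\cA^+_n$ times in the list of levels.

\subsection{Missing states}

Our main result describes all the other levels.

\medskip\noindent{\bf Theorem.} {\it Every level $E(\alpha)$ of $N$ anyons extends analytically to a neighbourhood of $[0,1]$. The values $E(0),E(1)$ are integers, and the slopes $E'(0),E'(1)$ are algebraic numbers. Exactly one of the following holds.

\smallskip
(a) $E$ is one of the lines (\ref{typeI}), (\ref{typeII}). Each such line occurs exactly $\dim\cA_n^+$ times, so the known solutions account for all these levels.

\smallskip
(b) $|E'(0)|<M$ and $|E'(1)|<M$, and both $E''(0)$ and $E''(1)$ are transcendental numbers.}

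\medskip
The levels in (b) are the missing ones. By analyticity, none of them is linear on any interval. The extension beyond $[0,1]$ is only an analytic continuation: the physical spectrum has its usual cusps at the bosonic point.

\section{Perturbation Theory for All Levels}

\subsection{Reduction to a finite matrix}

The oscillator has the ladder operators
\[
a_i^\dagger=\frac{z_i}2-\bar\partial_i,\qquad b_i^\dagger=\frac{\bar z_i}2-\partial_i,\qquad
a_i=\frac{\bar z_i}2+\partial_i,\qquad b_i=\frac{z_i}2+\bar\partial_i .
\]
From now on a polynomial $g(x,y)$ stands for the state $g(a^\dagger,b^\dagger)|0\rangle$. The monomials are orthogonal, with $\|x^py^q\|^2=p!\,q!$ in multi-index notation. The space $\cP_n$ is the eigenspace of $H_0$ with energy $N+n$, and we denote its projection by $P_n$. The $\Pi_e^\pm$ are orthogonal projections, and each $\epsilon_e$ is self-adjoint with $\epsilon_e^2=1$.

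Appendix B shows that the usual perturbation formulas are valid for $K_\alpha$ and give the entire spectrum of $H_\alpha$, in the following sense.

\claim{3} {\it Every level is analytic at $\alpha=0$, and $E(0)=N+n$ for some integer $n\ge0$. For small $\alpha>0$, the levels with $E(0)=N+n$ are, with multiplicity, the eigenvalues of an analytic family of operators on $\cP_n$,
\[
h_n(\alpha)=N+n+\alpha W_1+\alpha^2W_2+O(\alpha^3),
\]
where}
\begin{equation}\label{W}
W_1=M-2P_nTP_n,\qquad W_2=-4\sum_{m\ne n}\frac{P_nTP_mTP_n}{m-n}.
\end{equation}

\subsection{The action of a single pair}

In the polynomial notation, multiplication by $z_e$ is the operator $x_e+\partial/\partial y_e$, and $\bar\partial_e+z_e/2$ is $\partial/\partial y_e$. Introduce a left inverse $S_e$ of $x_e$ and a right inverse $I_e$ of $\partial/\partial y_e$:
\[
S_e\,x_e^p=x_e^{p-1}\ \ (p\ge1),\qquad S_e\,1=0,\qquad I_e\,y_e^q=\frac{y_e^{q+1}}{q+1}.
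\]
All other variables are treated as constants here. The operators
\[
U_e=x_eI_e,\qquad D_e=S_e\,\frac{\partial}{\partial y_e}
\]
raise and lower the degree by two, respectively. Both commute with $\Pi^\pm_e$.

\claim{4} {\it On polynomials,}
\begin{equation}\label{Te}
T_e=\sum_{k\ge0}(-U_e)^k\,\Pi_e^-\ -\ \sum_{k\ge1}(-D_e)^k\,\Pi_e^+ .
\end{equation}

\pf Spectators play no role, so we drop them and the index $e$. By (\ref{T}), $u=T\,x^py^q$ satisfies
\begin{equation}\label{div}
(x+\partial_y)\,u=q\,x^py^{q-1}.
\end{equation}
If $p\ge q$, the polynomial
\[
\sum_{k=1}^q(-1)^{k-1}\frac{q!}{(q-k)!}\,x^{p-k}y^{q-k}
\]
solves (\ref{div}), because the sum telescopes. In position space (\ref{div}) determines the function $u$ wherever $z\ne0$, so $u$ is this polynomial state. This gives the second sum in (\ref{Te}).

If $l=q-p\ge1$, then $u$ has angular momentum $-l$, so its expansion in oscillator states is $\sum_{j\ge0}u_j\,x^jy^{j+l}$. Equation (\ref{div}) reads
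\[
u_{j-1}+(j+l)u_j=q\,\delta_{jp},\qquad u_{-1}=0 .
\]
Its unique solution is $u_j=0$ for $j<p$ and $u_{p+k}=(-1)^kq!/(q+k)!$ for $k\ge0$. This gives the first sum. \epf

The only term of (\ref{Te}) that preserves the degree is $\Pi_e^-$. Therefore
\begin{equation}\label{W1}
W_1=\sum_e\epsilon_e .
\end{equation}
This is the operator form of the slope in (\ref{pot}). It merely restates the solution of the two-anyon problem. The new information is in the next order.

\subsection{The second order in closed form}

Inserting (\ref{Te}) into (\ref{W}), with $m=n\pm2k$, we get
\begin{equation}\label{W2sum}
W_2=2\sum_{e,f}\sum_{k\ge1}\frac1k\Big(\Pi_e^+D_e^kU_f^k\,\Pi_f^-\ -\ \Pi_e^-U_e^kD_f^k\,\Pi_f^+\Big).
\end{equation}
The terms with $e=f$ vanish, since $\Pi_e^+\Pi_e^-=0$. If $e$ and $f$ are disjoint, their operators commute, and the first term for $(e,f)$ cancels the second term for $(f,e)$. There remain the pairs with exactly one common particle, for which we write $e\sim f$. Sums over $e\sim f$ run over ordered pairs $(e,f)$.

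The second term of (\ref{W2sum}) vanishes on $\cP_n$ for $k>n$. The first is an infinite series, which the next observation allows us to sum.

\claim{5} {\it Let $e\sim f$ and $Z_{ef}=D_eU_f-\frac14$. Then on $\cP_n$}
\begin{equation}\label{key}
D_e^kU_f^k=\big(\tfrac14+Z_{ef}\big)^k\quad(k\ge0),\qquad Z_{ef}^{\,n+1}=0 .
\end{equation}

\pf The unit vectors that define $x_e$ and $x_f$ have scalar product $c=\pm\frac12$. Hence
\[
x_f=c\,x_e+x',\qquad \frac\partial{\partial y_e}=c\,\frac\partial{\partial y_f}+\partial',
\]
where $x'$ is linear in the spectators of $e$, and $\partial'$ differentiates only spectators of $f$. In particular $x'$ commutes with $S_e$, and $\partial'$ commutes with $I_f$. Using $S_ex_e=1$ and $(\partial/\partial y_f)I_f=1$, we find
\begin{align*}
S_e^k\,x_f^k&=\sum_{j=0}^k\binom kj c^{k-j}(x')^jS_e^j=(c+x'S_e)^k,\\
\Big(\frac\partial{\partial y_e}\Big)^kI_f^k&=\sum_{j=0}^k\binom kj c^{k-j}(\partial')^jI_f^j=(c+\partial'I_f)^k .
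\end{align*}
The first line acts on the $x$ variables and the second on the $y$ variables, so they commute. Their product is $D_e^kU_f^k$, which is therefore the $k$th power of
\[
D_eU_f=(c+x'S_e)(c+\partial'I_f).
\]
The operator $x'S_e$ preserves the total degree in $x$ and lowers the degree in $x_e$. The operator $\partial'I_f$ preserves the total degree in $y$ and raises the degree in $y_f$. On polynomials of degree $p$ in $x$ and $q$ in $y$, we thus have $(x'S_e)^{p+1}=(\partial'I_f)^{q+1}=0$. Since $c^2=\frac14$, every term of $Z_{ef}$ contains one of these two commuting factors. So $Z_{ef}^{\,p+q+1}=0$. \epf

It follows that on $\cP_n$
\[
\sum_{k\ge1}\frac{D_e^kU_f^k}k=-\ln\Big(\frac34-Z_{ef}\Big)=\ln\frac43+\sum_{k=1}^n\frac1k\Big(\frac43Z_{ef}\Big)^k .
\]
We have arrived at the second order matrix, for any $N$ and any shell $n$:
\begin{equation}\label{main}
W_2=\Big(\ln\frac43\Big)\,\Lambda+R,
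\end{equation}
with
\begin{align}
\Lambda&=2\sum_{e\sim f}\Pi_e^+\Pi_f^-=\frac14\sum_{e\sim f}(\epsilon_e-\epsilon_f)^2,\label{Lambda}\\
R&=2\sum_{e\sim f}\sum_{k=1}^n\frac1k\Big(\Pi_e^+\big(\tfrac43Z_{ef}\big)^k\Pi_f^--\Pi_e^-U_e^kD_f^k\,\Pi_f^+\Big).\label{R}
\end{align}
For the second form of $\Lambda$, expand $4\Pi_e^+\Pi_f^-=1+\epsilon_e-\epsilon_f-\epsilon_e\epsilon_f$. The linear terms cancel in the sum over ordered pairs, and $(\epsilon_e-\epsilon_f)^2=2-\epsilon_e\epsilon_f-\epsilon_f\epsilon_e$.

The operators $\Pi_e^\pm$, $U_e$ and $D_e$ map polynomials with rational coefficients to polynomials with rational coefficients. This is seen in the variables $x_i\pm x_j$, $y_i\pm y_j$, where $U_e$ and $D_e$ each acquire an even power of $\sqrt2$. Hence {\it $W_1$, $\Lambda$ and $R$ have rational matrices in the monomial basis of $\cP_n$.}

\subsection{Examples}

The examples below illustrate (\ref{main}) and are not used in the proof. States of this kind were treated by other methods in \cite{khare,chou,ac}. In each case the polynomial $v$ is, up to a factor, the only translation invariant one with its permutation symmetry and its degrees in $x$ and $y$. It is therefore an eigenvector of $W_1$ and $W_2$. The second term of (\ref{W2sum}) annihilates $v$ in all three cases. For $N=3$, the subscript $\perp$ denotes the normalized relative coordinate orthogonal to that of $e$.

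\smallskip
(i) The ground state of three fermions is $v=x_ey_\perp-x_\perp y_e$, with $\|v\|^2=2$. Here $W_1v=0$, and Claim 5 gives $\langle\Pi_e^+v,D_e^kU_f^k\Pi_f^-v\rangle=\frac34\,4^{-k}$ for each of the six ordered pairs. By (\ref{mirror}), three identical anyons near $\alpha=1$ have the level
\[
E=5+\tfrac92\ln\tfrac43\ (1-\alpha)^2+\cdots .
\]
The coefficient, about $1.29$, is the known one \cite{khare}.

\smallskip
(ii) For three bosons take $v=y_\perp^3-3y_e^2y_\perp$, with $\|v\|^2=24$. The same matrix element is now $\frac{27}4(1-k)4^{-k}$. So $R$ contributes, and
\[
E=6-\tfrac32\alpha+\tfrac98\big(3\ln\tfrac43-1\big)\alpha^2+\cdots .
\]

\smallskip
(iii) For $N$ bosons take $v=\sum_iy_i^2-\frac1N(\sum_iy_i)^2$, with $\|v\|^2=2(N-1)$. Then $\Pi_f^-v=y_f^2$, and the matrix element is $\frac32\,4^{-k}$. There are $N(N-1)(N-2)$ ordered pairs, so
\[
E=N+2+\tfrac12N(N-3)\,\alpha+\tfrac32N(N-2)\ln\tfrac43\ \alpha^2+\cdots .
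\]

\section{Non-linearity of the Missing States}

\subsection{The coefficient of the logarithm}

By (\ref{W1}), $W_1$ is self-adjoint with spectrum in $[-M,M]$. Since each $\epsilon_e$ lies between $-1$ and $1$, the eigenspaces of $W_1$ for $\pm M$ are exactly $\cA_n^\pm$.

\claim{6} {\it The operator $\Lambda$ is non-negative on $\cP_n$, and its kernel is $\cA_n^+\oplus\cA_n^-$.}

\pf Non-negativity is evident from (\ref{Lambda}), as is the vanishing of $\Lambda$ on $\cA_n^\pm$. Conversely, suppose $\Lambda v=0$. Then $\epsilon_ev=\epsilon_fv$ whenever $e\sim f$. Any two pairs are joined by a chain of overlapping pairs, so $w=\epsilon_ev$ does not depend on $e$. From $\epsilon_e^2=1$ we get $\epsilon_ew=v$, and hence
\[
\epsilon_e(v\pm w)=\pm(v\pm w)\qquad\text{for all }e .
\]
Thus $v\pm w\in\cA_n^\pm$, and $v$ is half their sum. \epf

\subsection{Proof of the theorem}

Let $E$ be a level. By Claim 3,
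\[
E(\alpha)=N+n+s\alpha+\kappa\alpha^2+O(\alpha^3).
\]
The slopes $s$ of the levels issuing from $N+n$ are the eigenvalues of $W_1$, with multiplicity, because $(h_n(\alpha)-N-n)/\alpha\to W_1$. As $W_1$ is a rational matrix, $s$ is algebraic.

\medskip\noindent{\it The case $|s|=M$.} Exactly $\dim\cA_n^\pm$ levels issue from $N+n$ with slope $\pm M$. In section 3.1 we found at least $\dim\cA_n^+$ levels equal to $N+n+M\alpha$. We also found at least $\dim\cA^+_{n-M}$ levels equal to $N+n-M\alpha$, and this number is $\dim\cA_n^-$ by Claim 2. So these levels are the only ones with $|s|=M$, and their multiplicities are as stated in (a).

\medskip\noindent{\it The case $|s|<M$.} Let $\mathcal F$ be the eigenspace of $W_1$ for $s$, and $P_{\mathcal F}$ the orthogonal projection onto it. For small $\alpha>0$ choose a unit eigenvector $v_\alpha$ of $h_n(\alpha)$ with eigenvalue $E(\alpha)$. Then
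\[
(W_1-s)v_\alpha+\alpha(W_2-\kappa)v_\alpha=O(\alpha^2).
\]
Any limit point $v$ of $v_\alpha$ as $\alpha\to0$ is a unit vector in $\mathcal F$. Applying $P_{\mathcal F}$ removes the first term. Dividing by $\alpha$ and passing to the limit gives $P_{\mathcal F}W_2v=\kappa v$.

Write $\Lambda_{\mathcal F}$ and $R_{\mathcal F}$ for the operators $P_{\mathcal F}\Lambda$ and $P_{\mathcal F}R$ restricted to $\mathcal F$. By (\ref{main}), the polynomial
\[
p(t)=\det\big(t\Lambda_{\mathcal F}+R_{\mathcal F}-\kappa\big)
\]
vanishes at $t=\ln(4/3)$. The space $\mathcal F$ is orthogonal to $\cA^+_n\oplus\cA^-_n$, so $\Lambda_{\mathcal F}$ is positive definite by Claim 6. The leading coefficient of $p$ is $\det\Lambda_{\mathcal F}$, and therefore $p$ is not the zero polynomial.

The projection $P_{\mathcal F}$ is a polynomial in $W_1$ with algebraic coefficients. So $\mathcal F$ has a basis with algebraic coordinates, and in this basis $\Lambda_{\mathcal F}$ and $R_{\mathcal F}$ have algebraic entries. If $\kappa$ were algebraic, then $\ln(4/3)$ would be a root of a non-zero polynomial with algebraic coefficients, and hence algebraic itself. This contradicts the Hermite--Lindemann theorem, by which $e^\lambda$ is transcendental for every non-zero algebraic $\lambda$ \cite{baker}. We conclude that $E''(0)=2\kappa$ is transcendental.

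\medskip\noindent{\it The end point $\alpha=1$.} By (\ref{mirror}), the functions $E_k(1-\alpha)$ also form a list of levels. The reflection $\alpha\to1-\alpha$ exchanges the lines (\ref{typeI}) and (\ref{typeII}). Applying the above to $E(1-\alpha)$ gives the remaining statements. \epf

\subsection{Consequences}

{\bf 1. Counting the linear levels.} The generators $\theta_k$ are symmetric, of degrees $1,\dots,N$. By Claim 2, the symmetric part of $\cA^+$ is freely generated by them and by the $N$ elementary symmetric polynomials in $x$. The antisymmetric part is $X(x)$ times the symmetric part.

Outside a countable set of $\alpha$, the eigenspace belonging to each line in (a) is spanned by the exact solutions. Recall also that $\mathcal C$ exchanges the two symmetries. The linear levels of $N$ identical anyons are therefore exactly
\[
N+n+M\alpha\qquad\text{and}\qquad N+n+M(2-\alpha),\qquad n\ge0,
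\]
each with the multiplicity $d_n$ given by
\[
\sum_nd_nt^n=\prod_{k=1}^N(1-t^k)^{-2}.
\]
The number of these with $E(0)\le\mathcal E$ is asymptotic to $2\mathcal E^{2N}/[(2N)!\,(N!)^2]$. The number of all bosonic states is asymptotic to $\mathcal E^{2N}/[(2N)!\,N!]$. The linear levels thus have density $2/N!$. The known solutions provide this as a lower bound, and the theorem makes it an equality.

\medskip\noindent{\bf 2. The semiclassical lines.} A missing level is analytic on $[0,1]$ and is not linear, so it meets any straight line at finitely many points. Hence a line (\ref{pot}) with slope strictly between $-M$ and $M$ belongs to the spectrum for at most countably many $\alpha$.

\medskip\noindent{\bf 3. The scaling argument has a converse.} It is shown in \cite{dmv} that polynomial wave functions have linear energies. Conversely, a level that is linear on some interval falls under (a). It is then carried by the wave functions (\ref{typeI}) or their images under $\mathcal C$.

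\medskip\noindent{\bf 4. No algebraic formula.} Let $\Phi$ be a non-zero polynomial in two variables with algebraic coefficients. If $\Phi(\alpha,E(\alpha))$ vanished identically, all Taylor coefficients of $E$ at $0$ would be algebraic, by the Newton--Puiseux theorem over the algebraic numbers. For a missing level this is false, so $\Phi(\alpha,E(\alpha))$ has only finitely many zeros in $[0,1]$.

There are countably many such polynomials and countably many levels. Thus {\it outside a countable set of $\alpha$, the energy of every missing state is algebraically independent of $\alpha$.}

\section{Summary and Discussion}

We have shown that the two known families contain all the linear levels of $N$ anyons in an oscillator potential. Every other level has a non-zero, and indeed transcendental, second derivative at both ends of the statistical interval. The main tool is formula (\ref{main}), which gives the second order correction on all oscillator shells at once. It also explains the recurrence of $\ln(4/3)$ in earlier calculations. This number is $-\ln(1-c^2)$, where $c=\pm\frac12$ is the cosine of the angle between the relative coordinates of two overlapping pairs. No other transcendental number enters the second order matrix.

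The result clarifies the status of the semiclassical spectrum (\ref{pot}). The sum of orientations is exactly the first order operator. The coefficient of the logarithm at second order measures the disagreement between the orientations of overlapping pairs. A level is linear only when there is no such disagreement.

Some questions are left open. The proof gives neither the sign nor the size of the curvature of a given level. It says nothing about the arithmetic nature of the energies at a prescribed value such as $\alpha=\frac12$. It excludes algebraic equations for $E(\alpha)$ only when their coefficients are algebraic numbers. Finally, the positivity of $\Lambda$ uses the fact that all pairs have the same statistical coupling. The argument therefore does not cover couplings of mixed sign, or the non-abelian anyons of \cite{dtt}.

\newpage
\appendix
\section{The form domain and the end points}

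Here we prove Claim 1. We use the diamagnetic inequality $|\nabla|\psi||\le|\nabla_\alpha\psi|$, which in particular gives $H_\alpha\ge N$.

\subsection*{A Hardy inequality}

For $\psi\in C_c^\infty(Q)$ and $0<\alpha<1$ we have
\begin{equation}\label{hardy}
\|\psi/z_e\|^2\le\Big(\frac1{\min(\alpha,1-\alpha)^2}+\frac43(N-2)\Big)\|\nabla_\alpha\psi\|^2 .
\end{equation}
Inequalities of this type, and the angular argument used below, are found in \cite{ls,ry}. We include the short proof.

Take $e=\{1,2\}$, and put $r=|z_e|$, $\zeta=(z_1+z_2)/2$ and $d=\min_{k\ge3}|z_k-\zeta|$, with $d=\infty$ if $N=2$. Keep $\zeta,z_3,\dots,z_N$ fixed and let $z_e$ go round a circle of radius $r<\sqrt2\,d$. No other $z_f$ winds around the origin, so the circulation of $A$ is $2\pi$. The covariant derivative along the circle is then gauge equivalent to $r^{-1}(\partial_\varphi+i\alpha)$. This bounds the contribution of the region $r<\sqrt2\,d$ by the first term in (\ref{hardy}).

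In the remaining region there is a $k$ for which the Jacobi coordinate $\rho_k=\sqrt{2/3}\,(z_k-\zeta)$ satisfies $|\rho_k|^2\le r^2/3$. Hence
\[
r^{-2}\le\frac43\sum_{k\ge3}\big(r^2+|\rho_k|^2\big)^{-1}.
\]
Now apply Hardy's inequality in $\mathbb R^4$, whose constant is $1$, to $|\psi|$ in the variables $(z_e,\rho_k)$. This gives the second term in (\ref{hardy}).

\subsection*{Analyticity inside the interval}

Since $|A|\le\sum_e|z_e|^{-1}$, inequality (\ref{hardy}) shows that $q_\alpha[\psi]$ is equivalent on $C_c^\infty(Q)$ to
\[
\|\nabla\psi\|^2+\||z|\psi\|^2+\sum_e\|\psi/z_e\|^2 .
\]
The space $C_c^\infty(Q)$ is dense in $\cD$ for this norm. Indeed, cutting off the region $|z_e|<\delta$ costs an error controlled by integrals of integrable functions over $|z_e|<2\delta$. One then cuts off at infinity and mollifies. So the form domain is $\cD$, which is compactly embedded in $L^2$.

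The form $q_\alpha$ is a polynomial in $\alpha$ whose coefficients are bounded forms on $\cD$. Thus $H_\alpha$ is a self-adjoint holomorphic family of type (B) near $(0,1)$, with compact resolvent. For such a family, the eigenvalues and a complete orthonormal system of eigenvectors can be chosen analytic on the whole interval (\cite{kato}, Chapter VII, Theorem 3.9 and Remark 4.22).

\subsection*{No level escapes to infinity}

Let $\psi$ be the normalized eigenfunction of a level $E$, and let $j=\operatorname{Im}(\bar\psi\,\nabla_\alpha\psi)$ be its current. The Feynman--Hellmann formula gives
\[
E'=\sum_e\int j\cdot\nabla\arg z_e .
\]
Fix $e$, write $z_e=u_1+iu_2$ and $r=|z_e|$, and let $j_1,j_2$ be the components of $j$ along $u_1,u_2$. For $0<\delta<1$ put
\[
w=\frac12\ln\frac{1+r^2}{\delta^2+r^2},\qquad\text{so that}\qquad 0\le w\le\ln\Big(1+\frac1r\Big),\qquad \nabla^2w\le2 .
\]
The field $A$ is locally a gradient on $Q$. So for smooth $\psi$ we have $|\partial_{u_1}j_2-\partial_{u_2}j_1|\le|\nabla_\alpha\psi|^2$ there. Multiplying by $w$ and integrating by parts gives
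\begin{equation}\label{curl}
\Big|\int\Big(\frac1{\delta^2+r^2}-\frac1{1+r^2}\Big)(u_1j_2-u_2j_1)\Big|\le\int w\,|\nabla_\alpha\psi|^2 .
\end{equation}
This holds first on $C_c^\infty(Q)$, and then on $\cD$ by density.

Testing the eigenvalue equation against $w\psi\in\cD$ and taking the real part, we get
\[
\int w|\nabla_\alpha\psi|^2\le2E\int w|\psi|^2+\frac12\int(\nabla^2w)|\psi|^2\le2E\ln\big(1+2\sqrt{2E}\big)+1 .
\]
The last step uses Jensen's inequality and the bound $\int|\psi|^2/r\le2\|\nabla|\psi|\|\le2\sqrt{2E}$. The latter follows by integrating by parts with $\operatorname{div}(u/r)=1/r$.

Now let $\delta\to0$ in (\ref{curl}). The first term on the left tends to $\int j\cdot\nabla\arg z_e$, since $|j|/r$ is integrable. The second is at most $\frac12\sqrt{2E}$ in modulus. As $E\ge2$, we obtain
\[
|E'|\le C_N\,E\ln E,
\]
with $C_N$ independent of $\alpha$. So $\ln\ln E$ is Lipschitz on $(0,1)$, and $E$ has finite limits at both ends. This completes the proof of Claim 1.

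\section{Justification of the perturbation expansion}

Here we prove Claim 3. Let $\cH^\sigma$ be the space with norm $\|H_0^{\sigma/2}\phi\|$, and write $\langle z\rangle=(1+|z|^2)^{1/2}$. Coordinates and derivatives are combinations of ladder operators, so they map $\cH^\sigma$ boundedly into $\cH^{\sigma-1}$. We also have the inequalities between quadratic forms
\begin{equation}\label{herbst}
\langle z\rangle\le C H_0^{1/2},\qquad |z_e|^{-1}\le CH_0^{1/2}.
\end{equation}
Both use the operator monotonicity of the square root. The second also uses the inequality $|u|^{-1}\le C(-\nabla^2)^{1/2}$ in $L^2(\mathbb R^2)$ \cite{herbst}.

\subsection*{The family $K_\alpha$}

By (\ref{herbst}), multiplication by $1/z_e$ maps $\cH^{1/2}$ boundedly into $\cH^{-1/2}$. So $V=M-2T$ is bounded from $\cH^{3/2}$ to $\cH^{-1/2}$. Regard $H_0$ as a self-adjoint operator in $\cH^{-1/2}$ with domain $\cH^{3/2}$. Then $K_\alpha=H_0+\alpha V$ is a relatively bounded perturbation of it.

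Fix $n$. For small complex $\alpha$, the Riesz projection $P_n(\alpha)$ of $K_\alpha$ around $N+n$ has rank $\dim\cP_n$. It is holomorphic as a map from $\cH^{-1/2}$ to $\cH^{3/2}$. Following Bloch \cite{bloch}, define on $\cP_n$
\[
\Omega(\alpha)=P_n(\alpha)\big(P_nP_n(\alpha)P_n\big)^{-1},\qquad h_n(\alpha)=P_nK_\alpha\Omega(\alpha).
\]
Then
\[
P_n\Omega=1,\qquad K_\alpha\Omega=\Omega\,h_n,\qquad h_n=N+n+\alpha P_nV\Omega .
\]
The terms of first order in the first two equations give
\[
\Omega'(0)=-\sum_{m\ne n}\frac{P_mVP_n}{m-n},
\]
where the sum converges in $\cH^{3/2}$. Inserting this in the third equation gives (\ref{W}).

\subsection*{From $K_\alpha$ to $H_\alpha$}

For $0<\alpha\le1/(2M)$, multiplication by $|X|^\alpha$ maps $\cH^{3/2}$ boundedly into $\cD$. It suffices to check this on Schwartz functions $\phi$. Since $|X|^\alpha\le\langle z\rangle^{1/2}$, the first inequality in (\ref{herbst}) controls $|X|^\alpha\nabla\phi$ and $|X|^\alpha\langle z\rangle\phi$ in $L^2$.

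It remains to control $|X|^\alpha\phi/z_e$. These functions also dominate the term in which the gradient falls on $|X|^\alpha$. With $r=|z_e|$, integration by parts in the $z_e$ plane gives
\[
\int r^{2\alpha-2}|g|^2\le\alpha^{-2}\int r^{2\alpha}|\nabla g|^2
\]
for every Schwartz function $g$. Apply this to $g=\langle z\rangle^{\alpha(M-1)}\phi$, and use $|X|\le r\langle z\rangle^{M-1}$. The result is
\[
\big\||X|^\alpha\phi/z_e\big\|^2\le C_\alpha\int\langle z\rangle\big(|\nabla\phi|^2+|\phi|^2\big)\le C'_\alpha\|\phi\|^2_{\cH^{3/2}} .
\]

For small $\alpha>0$, the map $\Gamma=|X|^\alpha\Omega(\alpha)$ is therefore an injection of $\cP_n$ into $\cD$. By (\ref{K}),
\begin{equation}\label{inter}
H_\alpha\Gamma=\Gamma h_n(\alpha)
\end{equation}
in the sense of distributions on $Q$. The right side takes values in $L^2$, and $C_c^\infty(Q)$ is a form core. So (\ref{inter}) holds as an operator identity. Consequently $h_n(\alpha)$ is diagonalizable, and its eigenvalues are eigenvalues of $H_\alpha$ with at least the same multiplicity.

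\subsection*{Analyticity at $\alpha=0$}

Put $G(\alpha)=\Gamma^*\Gamma$. Its matrix elements are
\[
\langle v,G(\alpha)v'\rangle=\int|X|^{2\alpha}\ \overline{\Omega(\bar\alpha)v}\ \,\Omega(\alpha)v' .
\]
For complex $\alpha$ with $|\alpha|\le1/(2M)$, the modulus of $|X|^{2\alpha}$ is at most $\langle z\rangle+\sum_e|z_e|^{-1}$. By (\ref{herbst}), $G$ is therefore holomorphic near $0$. It is Hermitian for real $\alpha$, and $G(0)=1$.

Equation (\ref{inter}) gives $Gh_n=h_n^*G$ for small $\alpha>0$. By analyticity this holds for all small real $\alpha$. Thus $G^{1/2}h_nG^{-1/2}$ is an analytic family of Hermitian matrices. By Rellich's theorem (\cite{kato}, Chapter II, Theorem 6.1), its eigenvalues can be listed as functions analytic at $0$.

\subsection*{There are no further eigenvalues}

Let $\mathcal E=N+n+\frac12$. For small $\alpha>0$, the matrices $h_0,\dots,h_n$ have disjoint spectra below $\mathcal E$. They supply as many eigenvalues of $H_\alpha$ as $H_0$ has below $\mathcal E$. We show that $H_\alpha$ has no more.

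Suppose that, along a sequence $\alpha\to0$, $H_\alpha$ has $l$ orthonormal eigenfunctions with eigenvalues at most $\mathcal E$. Their moduli are bounded in $\cH^1$, by the diamagnetic inequality, and so are precompact in $L^2$. The functions themselves are bounded in $H^1$ on compact subsets of $Q$. Along a subsequence they converge almost everywhere while their moduli converge in $L^2$. Hence they converge in $L^2$, and the $l$ limits are orthonormal.

Since $\alpha A\to0$ locally uniformly on $Q$, weak lower semicontinuity gives $q_0[\psi]\le\mathcal E\|\psi\|^2$ on the span of the limits, with the gradient taken on $Q$. The complement of $Q$ is a finite union of subspaces of real codimension two, and is thus removable for $H^1$ functions. So the limits belong to $\cH^1$. By the min-max principle, $H_0$ has at least $l$ eigenvalues not exceeding $\mathcal E$, as required.

Finally, by Claim 1 any level stays below some such $\mathcal E$ near $\alpha=0$. At each small $\alpha>0$ it then agrees with one of the finitely many analytic eigenvalues of $h_0,\dots,h_n$. By the identity theorem it coincides with one of them throughout. Multiplicities are matched by choosing an $\alpha$ at which distinct functions take distinct values. This proves Claim 3.

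\end{document}
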